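\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Identifying Assumptions and Generic Incredible Certitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a model of Ellis and Spiegler, a researcher accepts a study when its identifying assumption looks plausible, and then treats the assumption as exact. Under convexity and regularity conditions, they show that her limiting beliefs are certain and wrong for a dense set of models. We prove this for a residual set, assuming only that the assumption shuts down some parameter. Beliefs can cycle and return to the truth infinitely often, even under their conditions. Yet after a random perturbation of the model, the researcher is wrong at almost all dates. We also characterize a constant propensity to conduct research, and show that the rate of research can rise after every study.
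\end{abstract}

\maketitle

\section{Introduction}

Can a research community learn the truth from studies whose identifying assumptions are only approximately valid? One might hope so. The community discards the worst research designs, and it revises its standards as it learns. The errors in the remaining studies might then wash out.

Ellis and Spiegler (2025), henceforth ES, provide a model in which to ask this question. A researcher faces a stream of research designs. She accepts one when the distribution it generates is close, by her current lights, to the distribution under an identifying assumption. She then processes the findings as though the assumption were true. Following Manski (2020), ES say that there is \emph{incredible certitude} if, in almost every state, any belief on which she settles with positive probability is certain of a wrong answer.

Their main result on long-run beliefs, Proposition 5, says that models with this property are dense in a class of regular models. It leaves three matters open. First, a dense set can be very small. Second, the result requires a one-dimensional design quality, a monotone plausibility criterion, smooth primitives and a strictly convex measure of fit. Third, it is silent about histories along which beliefs do not converge.

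Our main result, Proposition \ref{p:main}, settles the first two. Limiting beliefs are certain in every model. If the assumption shuts down at least one parameter, they are wrong for a \emph{residual} set of data-generating processes, in every smoothness class. None of the other conditions is needed, and every coordinate of the answer is wrong. When the question covers all the parameters that matter under the assumption, we also dispense with the shut-down parameter, and show that the exceptions are negligible in the sense of measure.

The proof treats the researcher's own history as an identification problem. We construct a continuum of environments in which the true answers differ but the published record has exactly the same distribution. The researcher can be right in at most countably many of them. We never need to calculate what she comes to believe.

For this reason the argument also addresses the third matter. The strongest natural conjecture is that, generically, beliefs converge almost surely to a wrong answer. We disprove it. In an open set of models that satisfy the conditions of ES, beliefs cycle with positive probability and pass through the truth infinitely often. What survives is a statement about almost all dates. After a random perturbation of a smooth process, the researcher puts vanishing weight within $(\log t)^{-2}$ of the truth, outside a set of dates $t$ of density zero. Under convexity, her belief is meanwhile concentrated on a set of radius $t^{-1/3}$.

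We also sharpen the results of ES on the rate of research. We determine which designs are accepted forever, and give a necessary and sufficient condition for a constant propensity to conduct research. With two-dimensional designs, the probability of conducting research can increase after every study.

\subsection*{Related literature}

The model and the notion of a stable belief are taken from ES. So are two ideas in the proofs: combining the martingale property with convexity of the divergence, and perturbing the process linearly in a shut-down parameter. ES obtain density by applying transversality to a first-order condition, which we do not use.

Berk (1966), Esponda and Pouzo (2016) and Fudenberg, Lanzani and Strack (2021) restrict the limits of misspecified learning to best-fitting parameters, and Jin (2026) refines this restriction. Esponda, Pouzo and Yamamoto (2021) show that beliefs track best-fitting parameters even without convergence. They and Nyarko (1991) give examples of cycles. Our example is new in meeting the restrictions of ES, and its analysis follows standard stochastic-approximation arguments (Bena\"im, 1999).

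Freedman (1965) used Baire category to show that Bayes estimates are typically inconsistent in an infinite-dimensional, correctly specified problem. Kaji, Kandori and Yamamoto (2026) obtain generic mislearning in a correctly specified regression where the learner's choices supply too little variation. Here the parameter is finite-dimensional and informative studies never stop arriving.

\section{A Model}\label{s:model}

We follow ES. The \emph{fixed parameters} $\omega$ lie in $\Omega=\prod_{i=1}^n\Omega_i$, a product of nondegenerate compact intervals. The prior $\mu=\bigotimes_i\mu^i$ has a continuous, positive density. The researcher wants to learn $\omega_Q$, where $\emptyset\neq Q\subseteq\{1,\dots,n\}$. In each period she observes a \emph{context} $\theta^t$, drawn independently from a distribution $\rho$ that has a density on a compact convex set $\Theta$.

A study generates a statistic $s\in S$ and a latent variable $u\in U$, where $S$ and $U$ are finite. A \emph{process} is a continuous, strictly positive function $p(s,u|\theta,\omega)$ whose marginal on $U$ is a given distribution $p_u$. Its marginal on $S$ is $p_S$. The \emph{assumption} is a context $\theta^*$ in the support of $\rho$, and we write
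\[
q(s|\omega)=p_S(s|\theta^*,\omega).
\]
The assumption is \emph{identifying}: $q(\cdot|\omega)=q(\cdot|\omega')$ implies $\omega_Q=\omega'_Q$. Parameter $k$ is \emph{inactive} if $q$ does not depend on $\omega_k$. The set $Q^*$ of the remaining, \emph{active} parameters contains $Q$.

Let $D(m\|m')=\sum m'f(m/m')$, where $f$ is strictly convex and $f(1)=0$. The examples use the Kullback--Leibler divergence $D_{KL}$. Given a belief $\nu$ and a tolerance $K>0$, define\footnote{We make explicit that $\Omega$ is a product, that $K>0$ and that $\theta^*$ is in the support of $\rho$. The first makes the parameters independent. Without the others, research might never occur.}
\[
d(\theta,\nu)=D\Big(\int p(\cdot|\theta,\omega)\,d\nu\,\Big\|\int p(\cdot|\theta^*,\omega)\,d\nu\Big),
\qquad
\Theta^R(\nu)=\{\theta:d(\theta,\nu)\le K\}.
\]
The researcher enters period $t$ with belief $\mu_t$, where $\mu_1=\mu$. If $\theta^t\notin\Theta^R(\mu_t)$, she passes and keeps her belief. Otherwise, a statistic $s$ is drawn from $p_S(\cdot|\theta^t,\omega^*)$, where $\omega^*$ is the true state. It is published, and $d\mu_{t+1}\propto q(s|\omega)\,d\mu_t$.

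The \emph{record} lists, for each period, the published statistic or the fact that there was none. Its law under process $p$ in state $\omega$ is $\PP_{p,\omega}$. A \emph{history} $h$ is a finite record, and it determines a belief $\mu_h$.

\subsection{Discussion}\label{s:disc}

Two features of the model drive our results. First, some contexts are always accepted. Call a closed ball $\Theta_0$ around $\theta^*$, relative to $\Theta$, \emph{safe} if $d(\theta,\nu)<K$ for all $\theta\in\Theta_0$ and all $\nu$. A safe ball exists because $d$ is continuous on a compact set and vanishes at $\theta^*$. The same ball is safe for all processes uniformly close to $p$. Hence each $s$ is published in each period with conditional probability bounded away from zero. In particular, any finite sequence of statistics can follow any history. Almost surely, each $s$ is published infinitely often, and the number $N_t$ of studies before date $t$ satisfies $\liminf N_t/t>0$.

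Second, the researcher uses only part of the process. If $k$ is inactive, then under every $\mu_h$ the parameter $\omega_k$ has its prior distribution and is independent of the others. Her decisions therefore depend on $p$ only through the average
\[
E_kp=\int p\,d\mu^k(\omega_k).
\]
The published statistics, in contrast, depend on the true value of $\omega_k$.

\section{The Rate of Research}

Propositions 1 and 2 of ES limit the ways in which the set $\Theta^R$ can expand. We first ask whether they extend to the \emph{rate of research} $\rho(\Theta^R(\mu_t))$.

\subsection{An Example: Accelerating research}

Like most examples in ES, this one is Gaussian. Contexts are uniform on the unit disk, $\theta^*=0$ and $K\le1/5$. The statistics are
\[
s_1=\omega_1+\varepsilon_1,\qquad s_2=\theta_1\cos s_1+\theta_2\sin s_1+\varepsilon_2,
\]
with independent standard normal errors. The belief about $\omega_1$ is $N(m_t,\sigma_t^2)$, and each study strictly lowers $\sigma_t$. If $\theta$ has polar angle $\phi$, then
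\[
d(\theta,\mu_t)=\tfrac12|\theta|^2\,\EE\cos^2(\phi-s_1)
=\tfrac14|\theta|^2\big[1+\lambda_t\cos2(\phi-m_t)\big],
\qquad \lambda_t=e^{-2(1+\sigma_t^2)}.
\]
Thus $\Theta^R(\mu_t)$ is an ellipse with squared semi-axes $4K/(1\pm\lambda_t)<1$, and the rate of research is $4K/\sqrt{1-\lambda_t^2}$. This rises strictly after every study, whatever its findings.

The divergence here is convex in $\theta$, and the example is consistent with the formal results of ES, since the ellipse narrows as it lengthens. It shows that those results cannot in general be read as statements about the rate.

\subsection{General results}

Under the assumption, unlimited data would reveal exactly $q(\cdot|\omega)$. Let $\bar p(\cdot|\theta,\omega)$ be the prior expectation of $p(\cdot|\theta,\omega)$ conditional on this vector, and let
\[
d_\infty(\theta,\omega)=D\big(\bar p(\cdot|\theta,\omega)\,\|\,\bar p(\cdot|\theta^*,\omega)\big).
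\]

\begin{prop}\label{p:forever}
For every history $h$, a context $\theta$ is accepted at $h$ and at all continuations of $h$ if and only if $d_\infty(\theta,\omega)\le K$ for almost every $\omega$.
\end{prop}

The condition does not involve $h$. So a context that is rejected at \emph{some} history can be rejected after \emph{every} history. Proposition 1 of ES is the case in which the second history extends the first by one period.

\begin{prop}\label{p:constant}
For each $\theta$, the divergence $d(\theta,\mu_h)$ is independent of $h$ if and only if $d_\infty(\theta,\omega)$ and all the ratios $\bar p(s,u|\theta,\omega)/\bar p(s,u|\theta^*,\omega)$ are almost everywhere constant in $\omega$.
\end{prop}

Consequently, $\Theta^R$ is history-independent for every $K$ exactly when this condition holds at every $\theta$. Proposition 3 of ES gives a graphical sufficient condition. The result also covers a single $K$ when $\Theta=[0,1]$, the divergence is strictly increasing in $\theta$, and the initial acceptance threshold is below one. Then $\Theta^R$ is history-independent exactly when the condition holds at that threshold.

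\section{Limiting Beliefs}

We take the following definition from ES. Convergence of beliefs is weak*.

\begin{defn}
A belief $\mu^*$ is \emph{stable} for $\omega^*$ if $\PP_{p,\omega^*}(\mu_t\to\mu^*)>0$. There is \emph{incredible certitude} if, for almost every $\omega^*$, each stable belief is certain of a value of $\omega_Q$ other than $\omega^*_Q$.
\end{defn}

ES assume that $\Theta=[0,1]$, that $\theta^*=0$, that the primitives are smooth, and that
\begin{equation}\label{e:fit}
D_{KL}\big(p_S(\cdot|\theta,\omega^*)\,\|\,q(\cdot|\omega)\big)
\end{equation}
is strictly convex in $\omega_{Q^*}$. They call a model \emph{regular} if (i) some parameter is inactive, (ii) the divergence is strictly increasing in $\theta$ under every belief, and (iii) the derivative of $q$ in some coordinate of $Q$ never vanishes. They conclude that stable beliefs are degenerate on $\omega_Q$, and that incredible certitude is dense among regular pairs $(p,K)$. We keep only (i).

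\subsection{A General Result}

We prove a property that is meaningful whether or not beliefs converge. Given a record, define
\begin{equation}\label{e:Lambda}
\Lambda_j(w)=\lim_{\delta\downarrow0}\ \liminf_{T\to\infty}\ \frac1T\sum_{t=1}^T\mu_t\big(|\omega_j-w|<\delta\big).
\end{equation}
This is the weight that the researcher persistently places near the value $w$ of parameter $j$.

\begin{defn}
A process $p$ \emph{misses the truth} if, for almost every $\omega^*$, it holds $\PP_{p,\omega^*}$-almost surely that $\Lambda_j(\omega^*_j)=0$ for all $j\in Q^*$.
\end{defn}

Fix $r\in\{0,1,\dots,\infty\}$ and any $C^r$ process. Let $\M^r$ be the set of $C^r$ processes that agree with it at $\theta^*$, with the $C^r$ topology. They all share $q$, so the assumption is identifying for each of them. A subset of $\M^r$ is \emph{residual} if it contains a countable intersection of dense open sets.

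\begin{prop}\label{p:main}
Fix any $K>0$.
\begin{enumerate}
\item[(a)] For every process and every state, each stable belief is degenerate on $\omega_Q$.
\item[(b)] If some parameter $k$ is inactive, then a residual set of processes in $\M^r$ miss the truth. The same holds within each subset of $\M^r$ obtained by fixing $E_kp$.
\item[(c)] A process that misses the truth exhibits incredible certitude. Moreover, in almost every state, each stable belief is wrong about every coordinate of $\omega_Q$.
\end{enumerate}
\end{prop}

Part (b) requires no change in the tolerance or in the process at $\theta^*$. By its second sentence, we can even hold fixed the researcher's decision in every context after every history.

The intuition is as follows. The true answer is tied to the distribution of statistics at $\theta^*$. But $\theta^*$ lies in a safe ball, and the record depends on the contexts in that ball only through an average. We can therefore make state $\omega$ imitate a state with a different answer, by copying that state outside the ball and matching its average inside. This might alter the researcher's decisions. To prevent that, we make an offsetting change at other values of the inactive parameter. These modifications form a one-parameter group of linear maps on processes. Along an orbit the truth moves while the law of the record stays fixed, and a category argument completes the proof.

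\subsection{Prevalence}

A residual set can be small in the sense of measure. Following Hunt, Sauer and Yorke (1992), call a Borel subset of a complete metric linear (or affine) space \emph{shy} if some compactly supported probability measure vanishes on all its translates. They show that countable unions of shy sets are shy, and that in finite dimensions the shy sets are the Lebesgue-null sets.

\begin{prop}\label{p:shy}
If $Q=Q^*$, then the pairs $(p,K)\in\M^r\times(0,\infty)$ without incredible certitude form a shy set.
\end{prop}

This result needs none of (i)--(iii). A measure-theoretic result for general $Q$ appears in Proposition \ref{p:random}.

\section{Beliefs That Do Not Converge}

Incredible certitude restricts only the limits of beliefs. We now ask what happens on all histories. Call a process \emph{strongly convex} if $q$ is $C^2$ and the Hessian of (\ref{e:fit}) in $\omega_{Q^*}$ is positive definite for all $\theta,\omega^*,\omega$.

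\subsection{An Example: Research cycles}

Contexts are uniform on $[0,1]$, $\theta^*=0$, and there is no latent variable. The statistic is $s\in\{-1,1\}^4$. The prior over $\omega=(a,b)\in[-\frac12,\frac12]^3\times[-1,1]$ is uniform, and $Q=\{1\}$. Let
\begin{equation}\label{e:cycle}
p^0(s|\theta,\omega)=\frac1{16}\bigg[\Big(1+\frac{\theta s_4}{8\bar\theta(a)}\Big)\prod_{l=1}^3(1+a_ls_l)+\alpha b\sum_{l=1}^3G_l(\theta)s_l\bigg],
\end{equation}
where $\bar\theta$ takes values in $[\frac14,\frac34]$, $G(0)=0$ and $\alpha>0$ is small. Under the assumption, $s_l$ has mean $a_l$ for $l\le3$. The inactive parameter $b$ scales the contamination of these means. The fourth statistic governs plausibility: for a suitable $K$, a researcher who is certain of $a$ accepts the contexts below $\bar\theta(a)$.

\begin{prop}\label{p:cycle}
There are smooth $\bar\theta$ and $G$, constants $\alpha$ and $K$, a neighborhood $O$ of $p^0$ in $\M^2$, and a nonempty open set of states with the following properties. Every $p\in O$ is regular and strongly convex. For every $p\in O$ and every such state $\omega^*$, with positive probability:
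\begin{enumerate}
\item[(a)] the point mass at each point of an open interval containing $\omega_1^*$ is a limit point of the beliefs about $\omega_1$; and
\item[(b)] for every $\delta>0$, the dates at which $\mu_t(|\omega_1-\omega_1^*|<\delta)>\frac12$ have positive upper density.
\end{enumerate}
\end{prop}

Beliefs determine the standard for accepting studies, and the standard determines the direction of their bias. Beliefs respond to that bias with a lag, which sustains a cycle. Because $O$ is open, no genericity argument can deliver almost sure convergence, or show that the researcher is wrong at all late dates.

\subsection{A General Result}

Suppose that $k$ is inactive. Let $\Xi$ be the space of continuous functions $\xi:\Theta\to\RR^S$ with $\sum_s\xi_s=0$ and $\xi(\theta^*)=0$. Define
\[
p^\xi(s,u|\theta,\omega)=p(s,u|\theta,\omega)+p_u(u)\,(\omega_k-\EE_\mu\omega_k)\,\xi_s(\theta).
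\]
Centering $\omega_k$ ensures that the perturbation leaves the researcher's decisions unchanged.

Call a probability measure $\gamma$ on $\Xi$ \emph{diffuse} if translation by any smooth element of $\Xi$ preserves its null sets. When $\Theta=[0,1]$ and $\theta^*=0$, Brownian motion is an example. For every $\Theta$ and every finite $r$, there is a diffuse measure on $C^r$ functions that charges every $C^r$ ball around zero.\footnote{Take a Fourier series on a cube whose interior contains $\Theta$, with independent centered Gaussian coefficients whose standard deviations $\sigma_m$ decay as a high power of the frequency. Subtract its value at $\theta^*$. By the Cameron--Martin theorem (Bogachev, 1998), shifting the coefficients by $(c_m)$ preserves null sets if $\sum|c_m|^2/\sigma_m^2<\infty$. This holds for a smooth periodic extension of any smooth function on $\Theta$.}

\begin{prop}\label{p:random}
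Let $p$ be smooth in $\theta$, let $k$ be inactive, and let $\gamma$ be diffuse. Fix positive numbers $\delta_t$ with $\sum_t\delta_t/t<\infty$. For $\gamma$-almost every $\xi$ such that $p^\xi$ is positive, $p^\xi$ misses the truth. Moreover, for almost every $\omega^*$, the following hold almost surely under $p^\xi$.
\begin{enumerate}
\item[(a)] For every $j\in Q^*$,
\[
\frac1T\sum_{t=1}^T\mu_t\big(|\omega_j-\omega_j^*|<\delta_t\big)\to0.
\]
\item[(b)] Suppose that $p^\xi$ is strongly convex, and let $\hat\omega^t$ be the maximum-likelihood estimate of $\omega_{Q^*}$ under the assumption. Then $\mu_t(|\omega_{Q^*}-\hat\omega^t|\le t^{-1/3})\to1$. On a set of dates of density one,
\[
\mu_t\big(|\omega_j-\omega_j^*|\le(\log t)^{-2}\big)\le e^{-t/(\log t)^5}\quad\text{for all }j\in Q^*.
\]
\end{enumerate}
\end{prop}

Part (b) is incredible certitude without convergence. The researcher may change her mind forever. At almost every date, she is nevertheless nearly sure of her current estimate and all but rules out the truth. One measure $\gamma$ works for all smooth processes and all $K$. By Proposition \ref{p:cycle}, the exceptional dates cannot be removed, and $\delta_t$ cannot be replaced by a constant.

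\section{Open Questions}

We leave three questions unresolved. Our genericity results do not cover the case in which every parameter is active and $Q\ne Q^*$. When $Q\neq Q^*$ and some parameter is inactive, Proposition \ref{p:random} stops short of shyness, because it treats only smooth base processes. Finally, we do not know whether the lower limit in (\ref{e:Lambda}) can generically be replaced by an upper limit.

\appendix
\section{Proofs}

Let $\A^r$ be the affine space defined like $\M^r$ but without positivity. It is separable and completely metrizable, and $\M^r$ is open in it. The law of the record is determined by
\begin{equation}\label{e:trans}
\PP_{p,\omega}(s\text{ is published next}\mid h)=\int_{\Theta^R(\mu_h)}p_S(s|\theta,\omega)\,d\rho .
\end{equation}
With $q$ fixed, $\mu_h$ does not depend on $p$, and (\ref{e:trans}) is Borel in $(p,K,\omega)$. By a monotone class argument, so is the expectation of any bounded Borel function of the record and the state.

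Given a safe ball $\Theta_0$, we use two smooth functions that vanish outside it and satisfy
\begin{equation}\label{e:bumps}
\psi(\theta^*)=0,\quad\int\psi\,d\rho=1,\qquad\qquad \kappa(\theta^*)=1,\quad\int\kappa\,d\rho=0 .
\end{equation}
The function $\psi$ exists because $\rho$ is atomless and has $\theta^*$ in its support. To get $\kappa$, subtract a multiple of $\psi$ from a bump function at $\theta^*$. Since $\Theta_0\subseteq\Theta^R(\mu_h)$,
\begin{equation}\label{e:invisible}
\int_{\Theta^R(\mu_h)}\kappa\,d\rho=0\quad\text{for every }h.
\end{equation}

\begin{claim}\label{c:path}
For every record and every $j$, $\sum_w\Lambda_j(w)\le1$. If $\sum_t\delta_t/t<\infty$, then $\frac1T\sum_{t\le T}\mu_t(|\omega_j-w|<\delta_t)\to0$ for almost every $w$.
\end{claim}

\begin{proof}
Small intervals around finitely many distinct points are disjoint, and the lower limit is superadditive. This gives the first statement. By Tonelli's theorem,
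\[
\int_\RR\sum_t\frac1t\,\mu_t(|\omega_j-w|<\delta_t)\,dw=\sum_t\frac{2\delta_t}t<\infty .
\]
So the series converges for almost every $w$, and Kronecker's lemma gives the second statement.
\end{proof}

\begin{claim}\label{c:conc}
Suppose that $q$ is $C^2$ and that $h$ contains $N\ge1$ statistics, with empirical distribution $\pi$. Let $L(\omega_{Q^*})=\sum_s\pi(s)\log q(s|\omega)$ have Hessian at most $-cI$ everywhere, where $c>0$, and let $\hat\omega$ maximize it. Then
\[
\mu_h\big(|\omega_{Q^*}-\hat\omega|\ge\varepsilon\big)\le CN^ne^{-cN\varepsilon^2/2},
\]
where $C$ depends only on $q$ and $\mu$.
\end{claim}

\begin{proof}
The posterior is proportional to $e^{NL}d\mu$. Since the domain is convex, $L\le L(\hat\omega)-\frac c2|\omega_{Q^*}-\hat\omega|^2$. The set within $1/N$ of $\hat\omega$ has prior mass at least a constant times $N^{-n}$. On it, $N(L(\hat\omega)-L)$ is bounded by a Lipschitz constant of $\log q$. Take the ratio of the two bounds.
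\end{proof}

\subsection{Proof of Propositions \ref{p:forever} and \ref{p:constant}}

Fix $\theta$. The density $d\mu_h/d\mu$ is a positive function of $q(\cdot|\omega)$, so $\bar p$ is also the conditional expectation of $p$ under $\mu_h$. For given $(s,u)$, write $A=\bar p(s,u|\theta^*,\omega)$ and $B=\bar p(s,u|\theta,\omega)$. Jensen's inequality gives
\[
\Big(\int A\,d\mu_h\Big)f\Big(\frac{\int B\,d\mu_h}{\int A\,d\mu_h}\Big)\le\int A\,f(B/A)\,d\mu_h .
\]
Summing over $(s,u)$,
\begin{equation}\label{e:jensen}
d(\theta,\mu_h)\le\int d_\infty(\theta,\omega)\,d\mu_h .
\end{equation}
By strict convexity, equality holds if and only if all the ratios $B/A$ are almost everywhere constant.

Next, draw $\omega$ from $\mu_h$ and then independent statistics $s^1,s^2,\dots$ from $q(\cdot|\omega)$. In this auxiliary experiment the researcher's updating is correct. The sequence reveals $q(\cdot|\omega)$ and is conditionally independent of $\omega$ given that vector. By martingale convergence and continuity of $D$,
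\begin{equation}\label{e:mart}
d\big(\theta,\mu_{(h,s^1,\dots,s^N)}\big)\to d_\infty(\theta,\omega)\quad\text{almost surely}.
\end{equation}

By (\ref{e:jensen}) and (\ref{e:mart}), the supremum of the divergence over $h$ and its continuations is the essential supremum of $d_\infty(\theta,\cdot)$. This proves Proposition \ref{p:forever}.

If $d(\theta,\mu_h)$ is a constant, then (\ref{e:mart}) shows that $d_\infty(\theta,\cdot)$ equals that constant almost everywhere. So (\ref{e:jensen}) is an equality, and the ratios are constant. Conversely, constant ratios give equality in (\ref{e:jensen}), and a constant $d_\infty$ makes its right-hand side independent of $h$. \qed

\subsection{Proof of Proposition \ref{p:main}}

For (a), let $B_s$ be the operator that updates a belief after $s$. It is weak* continuous. Almost surely, for each $s$ we have $\mu_{t+1}=B_s\mu_t$ at infinitely many dates. So a stable belief satisfies $B_s\mu^*=\mu^*$ for all $s$. This says that each $q(s|\cdot)$ is $\mu^*$-almost surely constant. By identification, so is $\omega_Q$.

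For (c), suppose that $\mu_t\to\mu^*$ and $\mu^*(\omega_j=\omega^*_j)=1$. Then $\mu_t(|\omega_j-\omega_j^*|<\delta)\to1$ for every $\delta$, so $\Lambda_j(\omega_j^*)=1$. Together with (a), this proves (c).

We turn to (b). Fix $j\in Q^*$ and rescale so that $\Omega_j=[0,1]$. Let $\chi$ be a smooth function of $\omega_k$ with $\int\chi\,d\mu^k=1$. Put $\Omega_\chi=\{\omega:\chi(\omega_k)=0\}$ and
\[
\beta(p)=\int_{\Omega_\chi}\EE_{p,\omega}\big[\Lambda_j(\omega_j)\big]\,d\omega .
\]
If two choices of $\chi$ have disjoint supports, their sets $\Omega_\chi$ cover $\Omega$. It therefore suffices to show that $\{\beta>\varepsilon\}$ is meager for each $j$, $\chi$ and $\varepsilon>0$.

Suppose not. A nonmeager Borel set is comeager in some nonempty open set (Kechris, 1995, Section 8). Let $O\subseteq\M^r$ be such an open set for $\{\beta>\varepsilon\}$. Shrink it so that one ball is safe for all of $O$, and take $\kappa$ as in (\ref{e:bumps}).

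\medskip\noindent\textbf{Step 1}: A group of transformations.

For $\eta\in\RR$, let
\[
\tau_\eta(w)=\frac{we^\eta}{1-w+we^\eta}.
\]
These are smooth diffeomorphisms of $[0,1]$, with $\tau_\eta\circ\tau_{\eta'}=\tau_{\eta+\eta'}$ and $0<\tau_\eta'\le e^{|\eta|}$. For $w\in(0,1)$, the map $\eta\mapsto\tau_\eta(w)$ is injective. Let $\tau_\eta$ act on $\omega$ through coordinate $j$. On functions $F:\Theta\times\Omega\to\RR^{S\times U}$, define
\begin{gather*}
(U_\eta F)(\theta,\omega)=F(\theta,\tau_\eta\omega),\qquad
(RF)(\theta,\omega)=F(\theta,\omega)-\kappa(\theta)F(\theta^*,\omega),\\
\Pi=(I-\chi E_k)R,\qquad T_\eta=I+\Pi(U_\eta-I).
\end{gather*}
All these operators are linear and continuous on $C^r$. The operators $U_\eta$, $R$ and $I-\chi E_k$ act on different variables, so they commute. The last two are projections, since $\kappa(\theta^*)=1$ and $E_k\chi=1$. Thus $\Pi$ is a projection that commutes with $U_\eta$, and $T_\eta T_{\eta'}=T_{\eta+\eta'}$.

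For $p\in\A^r$, the difference $T_\eta p-p$ vanishes at $\theta^*$ and sums to zero over $s$. So $T_\eta$ is a homeomorphism of $\A^r$. Since $E_k\Pi=0$, we have $E_kT_\eta p=E_kp$. Finally, $T_\eta p\to p$ in $C^r$ as $\eta\to0$, because $p$ and its derivatives are uniformly continuous.

\medskip\noindent\textbf{Step 2}: If $p,T_\eta p\in O$ and $\omega\in\Omega_\chi$, then $\PP_{T_\eta p,\,\omega}=\PP_{p,\,\tau_\eta\omega}$.

The two processes have the same average over $\omega_k$. By Section \ref{s:disc}, they have the same set $\Theta^R(\mu_h)$ at every $h$. Since $\chi(\omega_k)=0$,
\[
(T_\eta p)(\cdot|\theta,\omega)=p(\cdot|\theta,\tau_\eta\omega)-\kappa(\theta)\big[p(\cdot|\theta^*,\tau_\eta\omega)-p(\cdot|\theta^*,\omega)\big].
\]
By (\ref{e:invisible}), the last term contributes nothing to (\ref{e:trans}).

\medskip\noindent\textbf{Step 3}: If $\eta_1,\dots,\eta_m\in[-1,1]$ are distinct, and $p$ and all the $T_{\eta_i}p$ lie in $O$, then $\sum_i\beta(T_{\eta_i}p)\le e\operatorname{vol}(\Omega)$.

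The set $\Omega_\chi$ is invariant under $\tau_\eta$. By Step 2 and a change of variables,
\[
\beta(T_{\eta_i}p)=\int_{\Omega_\chi}\EE_{p,\tau_{\eta_i}\omega}\big[\Lambda_j(\omega_j)\big]d\omega
\le e\int_{\Omega_\chi}\EE_{p,\omega}\big[\Lambda_j(\tau_{-\eta_i}\omega_j)\big]d\omega .
\]
For $\omega_j\in(0,1)$, the points $\tau_{-\eta_i}\omega_j$ are distinct. Sum over $i$ and apply Claim \ref{c:path}.

\medskip\noindent\textbf{Step 4}: The contradiction.

Take $m>e\operatorname{vol}(\Omega)/\varepsilon$ and any $p_0\in O$. Choose distinct $\eta_1,\dots,\eta_m\in[-1,1]$ so small that each $T_{\eta_i}p_0$ is in $O$. The set $O'=O\cap\bigcap_iT_{\eta_i}^{-1}(O)$ is open and nonempty. Each $T_{\eta_i}$ is a homeomorphism, so $\{p\in O':\beta(T_{\eta_i}p)\le\varepsilon\}$ is meager. By Baire's theorem, some $p\in O'$ has $\beta(T_{\eta_i}p)>\varepsilon$ for all $i$. This contradicts Step 3.

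Fixing $E_kp$ defines a closed affine subspace of $\A^r$ that every $T_\eta$ preserves. The same proof applies within it. \qed

\subsection{Proof of Proposition \ref{p:shy}}

Write $a=\omega_Q$. Since $Q=Q^*$, $q$ is an injective function of $a$. Let $\nu_a$ be the belief that is certain of $a$ and agrees with the prior on the other parameters. By Proposition \ref{p:main}(a), incredible certitude fails exactly when
\[
\int\PP_{p,\omega}(\mu_t\to\nu_{\omega_Q})\,d\omega>0 .
\]
Let $\mathcal B_m$ be the Borel set of such pairs $(p,K)$ for which the ball $\Theta_m$ of radius $1/m$ is safe. It suffices to show that each $\mathcal B_m$ is shy in $\A^r\times\RR$.

Take $\psi$ as in (\ref{e:bumps}) for $\Theta_m$. Given any $p\in\A^r$ and any $\lambda\in\RR^S$ with $\sum_s\lambda_s=0$, put
\[
p^\lambda(s,u|\theta,\omega)=p(s,u|\theta,\omega)+p_u(u)\psi(\theta)\lambda_s .
\]
We show that $\{(\lambda,K):(p^\lambda,K)\in\mathcal B_m\}$ is Lebesgue-null. The uniform distribution on a ball of such perturbations then witnesses shyness. We need only consider $(\lambda,K)$ for which $p^\lambda$ is positive and $\Theta_m$ is safe. For these,
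\[
\Theta^R(\nu)=\Theta_m\cup\{\theta\notin\Theta_m:d(\theta,\nu)\le K\},
\]
and the right-hand side does not depend on $\lambda$.

A finite measure has countably many atoms. So for all but countably many $K$, the set $\{\theta\notin\Theta_m:d(\theta,\nu_a)=K\}$ is $\rho$-null for almost every $a$. Fix such a $K$, and a state $\omega$ whose $a=\omega_Q$ has this property. On the event $\mu_t\to\nu_a$, dominated convergence shows that the vector of probabilities (\ref{e:trans}) under $p^\lambda$ tends to $v+\lambda$, where
\[
v=\int_{\Theta^R(\nu_a)}p_S(\cdot|\theta,\omega)\,d\rho .
\]
By the strong law for bounded martingale differences, the vector of publication counts divided by $t$ almost surely has the same limit. Following Berk's argument, this limit must lie in the convex cone
\[
C(a)=\Big\{y\in\RR^S: a\text{ maximizes }a'\mapsto\sum_sy_s\log q(s|a')\Big\}.
\]
Otherwise, the log-likelihood on some open set would eventually exceed that on a neighborhood of $a$ by a positive multiple of $t$, and the belief in that neighborhood would vanish.

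For $a\ne a'$, the intersection $C(a)\cap C(a')$ is orthogonal to the nonzero vector $\log q(\cdot|a)-\log q(\cdot|a')$. So the cones have disjoint interiors, and only countably many have an interior at all. Each of the others lies in a hyperplane through the origin. Since $\sum_sv_s>0$, the vector $v+\lambda$ lies in such a hyperplane only for a null set of $\lambda$.

Thus, for almost every $(K,\omega)$, convergence to $\nu_{\omega_Q}$ has probability zero for almost every $\lambda$. Fubini's theorem completes the proof. \qed

\subsection{Proof of Proposition \ref{p:cycle}}

Let $H_l$ be the Chebyshev polynomial defined by $H_l(\cos\phi)=\cos l\phi$. Choose a smooth $Y:[0,1]\to\RR^3$ with $Y(0)=0$ and $Y_l(\theta)=H_l(4\theta-2)$ on $[\frac14,\frac34]$. Set $G(\theta)=\frac{d}{d\theta}[\theta Y(\theta)]$, so that $Y(\theta)$ is the average of $G$ over $[0,\theta]$. Let $J(x)$ be the KL divergence of a $\pm1$ variable with mean $x$ from one with mean zero, and set $K=J(1/8)$.

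\medskip\noindent\textbf{Step 1}: Regularity and convexity.

The first term in the brackets of (\ref{e:cycle}) is at least $1/16$. So for small $\alpha$, $p^0$ is bounded away from zero, uniformly over functions $\bar\theta$ with values in $[\frac14,\frac34]$. Given a belief $\nu$, let $P_\theta=\int p^0(\cdot|\theta,\omega)d\nu$, and let primes denote derivatives in $\theta$. Then $d=d'=0$ at $\theta=0$, and
\[
d''=\sum_s\frac{(P'_\theta)^2}{P_\theta}+\sum_sP_\theta''\log\frac{P_\theta}{P_0}.
\]
By Cauchy--Schwarz, the first sum is at least $(\sum_ss_4P'_\theta)^2\ge1/36$. The second is $O(\alpha)$, uniformly in $\nu$ and $\bar\theta$. Fix $\alpha<\frac14$ so small that $d''\ge1/72$. Then (ii) holds for $p^0$ and on a $C^2$ neighborhood of it. Conditions (i) and (iii) and strong convexity follow from $q=\frac1{16}\prod_l(1+a_ls_l)$.

If the belief is certain of $a$ and uniform on $b$, then under $p^0$ the divergence is $J(\theta/(8\bar\theta(a)))$. The acceptance threshold is therefore $\bar\theta(a)$.

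\medskip\noindent\textbf{Step 2}: The cycle.

For $\phi\in\RR/2\pi\mathbb Z$ and $l=1,2,3$, let
\[
\Gamma_l(\phi)=\alpha\,\frac{\cos l\phi+l\sin l\phi}{1+l^2}=\frac{\alpha\cos(l\phi-\arctan l)}{\sqrt{1+l^2}} .
\]
Then $\Gamma_l+\Gamma_l'=\alpha\cos l\phi$. We check that $\Gamma$ is an embedded closed curve. Two distinct phases with equal $\Gamma_1$ have the form $\frac\pi4\pm v$ with $v\in(0,\pi)$. For $l=2,3$, the difference of $\Gamma_l$ at these phases is a nonzero multiple of $\sin lv$, and $\sin2v$ and $\sin3v$ have no common zero in $(0,\pi)$. Also, $\Gamma_1'$ vanishes only at $\frac\pi4$ and $\frac{5\pi}4$, where $\Gamma_2'\neq0$.

Hence, for $x$ near the curve, the nearest point $\Gamma(\phi(x))$ is unique and $\phi$ is smooth. Using a cutoff, choose a smooth $\bar\theta$ with values in $[\frac14,\frac34]$ that equals $(2+\cos\phi(x))/4$ near the curve. There,
\[
V(x):=\alpha Y(\bar\theta(x))-x=\Gamma'(\phi(x))-\big[x-\Gamma(\phi(x))\big].
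\]
Let $W(x)=|x-\Gamma(\phi(x))|^2$. Its gradient $2[x-\Gamma(\phi(x))]$ is orthogonal to $\Gamma'(\phi(x))$. On the curve, $\nabla\phi\cdot V=1$. So on a closed tube of small radius $\ell\le\alpha/8$ around the curve,
\begin{equation}\label{e:lyap}
\nabla W\cdot V=-2W,\qquad\nabla\phi\cdot V\ge\tfrac12 .
\end{equation}

\medskip\noindent\textbf{Step 3}: Beliefs follow the cycle with positive probability.

Let $x_N$ be the average of $(s_1,s_2,s_3)$ over the first $N$ studies. When $x_N$ is in the tube, it is the maximum-likelihood estimate of $a$. By Claim \ref{c:conc}, the belief about $a$ then concentrates at $x_N$, uniformly as $N\to\infty$. By Step 1, the threshold is jointly continuous in the process and the belief. Under $p^0$ and in the state $\omega^0=(0,0,0,1)$, a study accepted under threshold $\theta$ has mean $\alpha Y(\theta)$.

Fix $\varepsilon\in(0,\ell/2)$. It follows that there are neighborhoods of $p^0$ and $\omega^0$, and an $N_0\ge1/\varepsilon$, such that
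\[
x_{N+1}=x_N+\frac{V(x_N)+e_N+Z_{N+1}}{N+1},\qquad|e_N|\le\varepsilon,
\]
whenever $N\ge N_0$ and $x_N$ is in the tube. Here $Z_{N+1}$ is the deviation of the next study's $(s_1,s_2,s_3)$ from its conditional mean.

Enlarge $N_0$ so that $W(x_{N_0})\le\ell^2/4$ with positive probability, and condition on this event. Put $M_N=\sum_{i=N_0+1}^NZ_i/i$. By Doob's inequality, $\sup_N|M_N|\le\varepsilon$ with probability at least $1-3/(\varepsilon^2N_0)$, which is positive for large $N_0$. Work on that event, and let $z_N=x_N-M_N$.

As long as $W(z_N)\le\ell^2/4$, the point $x_N$ is in the tube. Taylor's formula and (\ref{e:lyap}) then give
\[
W(z_{N+1})\le W(z_N)+\frac{C\varepsilon-2W(z_N)}{N+1},\qquad
\phi(z_{N+1})\ge\phi(z_N)+\frac{\frac12-C\varepsilon}{N+1},
\]
where $\phi$ is lifted to $\RR$ and $C$ depends only on the tube. We may take $\varepsilon$ so that $C\varepsilon\le\min\{\ell^2/2,1/4\}$. By induction, $W(z_N)\le\ell^2/4$ for all $N\ge N_0$, and $\phi(z_N)\to\infty$ with vanishing increments.

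Now $|x_N-\Gamma(\phi(z_N))|\le\alpha/8$, and $\Gamma_1$ has amplitude $\alpha/\sqrt2$. So the first coordinate of $x_N$ crosses $[-\alpha/2,\alpha/2]$ infinitely often, in vanishing steps. Restricting to states with $|\omega_1^*|<\alpha/2$ gives (a).

For (b), recall that eventually $N_t\ge ct$ for some $c>0$. After date $t$, each study moves the estimate of $\omega_1$ by at most $2/(ct)$. If the estimate is within $\delta/4$ of $\omega_1^*$ at date $t$, it stays within $\delta/2$ until date $(1+c\delta/8)t$. This happens for arbitrarily large $t$, so Claim \ref{c:conc} gives (b). \qed

\subsection{Proof of Proposition \ref{p:random}}

All the processes $p^\xi$ have $E_kp^\xi=E_kp$, so they share the sets $\Theta^R(\mu_h)$. Take $\kappa$ for a ball that is safe for $p$. Write $g_\omega(\theta)=p_S(\cdot|\theta,\omega)$, and fix a reference state $\omega^0$ and an index $j\in Q^*$. Fix also a value of $\omega_k$ with $b:=\omega_k-\EE_\mu\omega_k\neq0$.

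For $\zeta\in\Xi$, let $\PP^\zeta$ be the law of the record obtained by using the integrand $g_{\omega^0}+b\zeta$ in (\ref{e:trans}). If one of these countably many integrals is negative, let $\PP^\zeta$ be an arbitrary fixed law instead. For a state $\omega$ with the given $\omega_k$, set
\[
\Delta_\omega=\frac1b\Big[g_\omega-g_{\omega^0}-\kappa\cdot\big(g_\omega(\theta^*)-g_{\omega^0}(\theta^*)\big)\Big].
\]
This is a smooth element of $\Xi$. The functions $g_\omega+b\xi$ and $g_{\omega^0}+b(\xi+\Delta_\omega)$ differ by $\kappa$ times a constant vector. By (\ref{e:invisible}), whenever $p^\xi$ is positive,
\begin{equation}\label{e:shift}
\PP_{p^\xi,\omega}=\PP^{\xi+\Delta_\omega}.
\end{equation}

Call $w$ \emph{exceptional} for a record if $\Lambda_j(w)>0$, or if the averages in Claim \ref{c:path} do not tend to zero. By that claim, the exceptional values of any record form a null set. Let $\mathcal N_w$ be the set of $\zeta$ for which $w$ is exceptional with positive $\PP^\zeta$-probability. By Fubini's theorem, $\gamma(\mathcal N_w)=0$ for almost every $w$. Because $\gamma$ is diffuse, $\gamma(\mathcal N_{\omega_j}-\Delta_\omega)=0$ whenever $\omega_j$ is such a value.

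By (\ref{e:shift}), for almost every $\omega_{-k}$ and $\gamma$-almost every $\xi$ with $p^\xi$ positive, $\omega_j$ is almost surely not exceptional under $\PP_{p^\xi,\omega}$. Integrate over $\omega_k$ and exchange the order of $\omega$ and $\xi$. This shows that $p^\xi$ misses the truth and that (a) holds.

For (b), apply the martingale strong law to (\ref{e:trans}). Since $\liminf N_t/t>0$, the empirical distribution of published statistics approaches the convex hull of $\{p^\xi_S(\cdot|\theta,\omega^*):\theta\in\Theta\}$. The Hessian in Claim \ref{c:conc} is linear in that distribution, and is uniformly negative definite on the hull. So almost surely there is $c>0$ such that, for large $t$ and all $\varepsilon>0$,
\begin{equation}\label{e:tail}
\mu_t\big(|\omega_{Q^*}-\hat\omega^t|\ge\varepsilon\big)\le Ct^ne^{-ct\varepsilon^2}.
\end{equation}
Taking $\varepsilon=t^{-1/3}$ gives the first assertion.

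Now let $\varepsilon_t=(\log t)^{-2}$ for $t\ge2$, and apply (a) with $\delta_t=3\varepsilon_t$. On a set of dates of density one, $\mu_t(|\omega_j-\omega^*_j|<3\varepsilon_t)<\frac12$ for all $j\in Q^*$. At all large dates in this set, (\ref{e:tail}) forces $|\hat\omega^t_j-\omega^*_j|\ge2\varepsilon_t$. Using (\ref{e:tail}) once more,
\[
\mu_t\big(|\omega_j-\omega_j^*|\le\varepsilon_t\big)\le Ct^ne^{-ct/(\log t)^4},
\]
which is below $e^{-t/(\log t)^5}$ for large $t$. \qed

\end{document}
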